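\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lk}{\ell k}
\newcommand{\one}{\langle 1\rangle}
\newcommand{\Lnd}{L^4_{\mathit{nd}}(\Lambda,\Lambda\setminus\{0\})}
\newcommand{\Lns}{L^4(\Lambda,\Lambda\setminus\{0\})}

\title[The homology surgery invariant of links]{The homology surgery invariant of links with any number of components}
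\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cimasoni, Conway and Simian associate two concordance obstructions to a pair of $\mu$-component links and a coefficient system: a homology surgery invariant and a Blanchfield invariant. For $\mu\le2$ they show that the coefficient system is irrelevant and, when the Alexander polynomials are nonzero, they compute the first invariant from C-complexes and recover the second from it. We prove these statements for every $\mu$, with no condition on Alexander polynomials, triple linking numbers or C-complexes. Conversely, the Blanchfield invariant vanishes exactly when the homology surgery invariant is a multiple $n\one$ of the unit form. For given linking numbers, the integers that occur are those with $|n|\le 2(c-1)$, where $c$ is the number of components of the linking graph. As an application, we extend Kim's theorems on Blanchfield forms and Alexander polynomials from $1$-solvable to $0.5$-solvable cobordism.
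\end{abstract}

\maketitle

\section{Introduction}

Whether two knots are algebraically concordant can be decided from their Seifert matrices, from the equivariant intersection form of a suitable $4$-manifold, or from their Blanchfield forms, and the three answers agree~\cite{Lev69,Kea75,COT03}. Cimasoni, Conway and Simian~\cite{CCS26} have extended the last two obstructions to links, and have compared all three for links with at most two components and nonzero Alexander polynomial. This article carries out the comparison for all links. As Witt classes over the field of rational functions, the first two obstructions always coincide. The third is weaker by a single integer, whose possible values we determine.

\subsection{The homology surgery invariant}

Set $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, with the involution $\overline{t_i}=t_i^{-1}$. Let $Q$ be its field of fractions and $L^4(Q)$ the Witt group of hermitian forms over $Q$. The Witt class of a degenerate form always means that of its quotient by the radical.

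Given $\mu$-component links $L$ and $L'$, glue their exteriors using the zero framings to obtain the closed $3$-manifold $M_{L,L'}=X_L\cup-X_{L'}$. A homomorphism $\varphi\colon H_1(M_{L,L'})\to\Z^\mu$ is \emph{meridional} if it sends the $i$-th meridian to $t_i$. Such a $\varphi$ exists if and only if $L$ and $L'$ have equal linking numbers, and it is not unique when $\mu\ge2$. If $(M_{L,L'},\varphi)$ bounds a $4$-manifold $W$ over $\Z^\mu$, then the \emph{homology surgery invariant} of~\cite{CCS26} is the difference
\[
\lambda(L,L',\varphi)=[\lambda_W^Q]-[\lambda_W^\Q]\in L^4(Q)
\]
of the twisted and untwisted intersection forms of $W$. Some $\varphi$ bounds precisely when the links also have the same total Milnor invariant~\cite{DNOP20}.

On the other hand, a C-complex $F$ for $L$ has generalised Seifert matrices $A^\varepsilon$ indexed by $\varepsilon\in\{\pm1\}^\mu$, see~\cite{CF08}. They combine into the hermitian matrix
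\begin{equation}\label{eq:H}
H_F=\sum_\varepsilon\ \prod_{i=1}^\mu(1-t_i^{\varepsilon_i})\,A^\varepsilon .
\end{equation}

By~\cite[Theorem 1.1]{CCS26}, concordant links satisfy $\lambda(L,L',\varphi)=0$ for some $\varphi$. For $\mu\le2$, the same theorem shows that $\varphi$ plays no role and expresses the invariant in terms of so-called nice C-complexes; the proof of this expression assumes that the Alexander polynomials $\Delta_L$ and $\Delta_{L'}$ are nonzero. Our first result removes all of these restrictions.

\begin{theorem}\label{thm:main}
Let $\mu\ge1$, let $L$ and $L'$ be $\mu$-component links with equal linking numbers, and let $\varphi$ be any meridional homomorphism.
\begin{enumerate}
\item (Extension) The homology surgery invariant extends to all closed $3$-manifolds over $\Z^\mu$, by Definition~\ref{def:lambda}. In particular, $\lambda(L,L',\varphi)$ is defined whether or not $(M_{L,L'},\varphi)$ bounds.
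\item (Calculation) For arbitrary C-complexes $F$ for $L$ and $F'$ for $L'$,
\[
\lambda(L,L',\varphi)=[H_F]-[H_{F'}]\in L^4(Q).
\]
\item (Independence) The class $\lambda(L,L'):=\lambda(L,L',\varphi)$ is the same for all $\varphi$.
\item (Invariance) The class $[H_F]$ depends only on the topological concordance class of $L$.
\end{enumerate}
\end{theorem}

The calculation in~\cite{CCS26} finds a basis for the $\Lambda$-homology of a filling with fundamental group $\Z^\mu$. As explained there, no such basis exists for $\mu>3$. We instead allow fillings whose coefficient system is defined only on the complement of some surfaces. The two C-complexes provide a filling of this kind that works for every $\varphi$.

\subsection{Comparison with the Blanchfield invariant}

The \emph{Blanchfield invariant} $\Bl(L,L',\varphi)$ of~\cite{CCS26} is the class of the Blanchfield form of $(M_{L,L'},\varphi)$ in the Witt group $\Lnd$ of nondegenerate linking forms. Here the form is defined on the torsion of $H_1(M_{L,L'};\Lambda)$ modulo its maximal pseudonull submodule. There is a homomorphism $\partial\colon L^4(Q)\to\Lnd$ that takes a hermitian $m\times m$ matrix $H$ over $\Lambda$ with $\det H\neq0$ to the form
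\begin{equation}\label{eq:boundary}
(x,y)\longmapsto -x^TH^{-1}\overline y\in Q/\Lambda\qquad\text{on }\Lambda^m/H^T\Lambda^m .
\end{equation}
The sign is chosen to match~\cite[Proposition 6.4]{CCS26}. For $\mu\le2$ and $\Delta_L,\Delta_{L'}\ne0$, the Blanchfield invariant is the boundary of the homology surgery invariant~\cite[Theorem 1.6]{CCS26}. We prove this in general and find what is lost on taking the boundary.

The \emph{linking graph} of $L=K_1\cup\dots\cup K_\mu$ has vertices $1,\dots,\mu$ and an edge between $i\neq j$ when $\lk(K_i,K_j)\ne0$. We write $\beta(L)$ for the rank of $H_1(X_L;\Lambda)$.

\begin{theorem}\label{thm:Bl}
Let $L,L',\varphi$ be as in Theorem~\ref{thm:main}, and let $c$ be the number of connected components of the linking graph.
\begin{enumerate}
\item (Calculation) We have $\Bl(L,L',\varphi)=\partial\lambda(L,L')=\partial[H_F]-\partial[H_{F'}]$. In particular, this class is independent of $\varphi$; we denote it by $\Bl(L,L')$.
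\item (Vanishing) The class $\Bl(L,L')$ is zero if and only if the Blanchfield form is metabolic, and if and only if $\lambda(L,L')=n\one$ for some $n\in\Z$.
\item (Bound) In that case $|n|+\beta(L)+\beta(L')\le 2(c-1)$.
\item (Sharpness) For any prescribed linking numbers and any integer $n$ with $|n|\le2(c-1)$, there are links with these linking numbers and $\lambda(L,L')=n\one$. They can be chosen so that $(M_{L,L'},\varphi)$ bounds for some $\varphi$.
\end{enumerate}
\end{theorem}

This determines exactly when the equivalence known for knots persists.

\begin{corollary}\label{cor:equiv}
For links $L$ and $L'$ with equal linking numbers and connected linking graph, the following are equivalent:
\begin{enumerate}[(i)]
\item $[H_F]=[H_{F'}]$ in $L^4(Q)$;
\item $\lambda(L,L')=0$;
\item the Blanchfield form of $(M_{L,L'},\varphi)$ is metabolic for one, or for every, meridional $\varphi$.
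\end{enumerate}
For any linking numbers with disconnected graph, some pair satisfies (iii) but neither (i) nor (ii).
\end{corollary}

For $\mu\ge3$ and $\Delta_L,\Delta_{L'}\ne0$, the Blanchfield form has a class in the finer Witt group $\Lns$ of $L$-theory only when $\mu=3$ and the map $M_{L,L'}\to\T^3$ given by $\varphi$ has degree $\pm1$~\cite[Theorem 1.3]{CCS26}. Concordance invariance in that case was left open in~\cite[Section 1.2]{CCS26}. Formula~\eqref{eq:boundary} also defines a homomorphism to the finer group~\cite[Appendix A]{CCS26}.

\begin{theorem}\label{thm:three}
Suppose that $\mu=3$, that $\Delta_L,\Delta_{L'}\ne0$ and that $\deg(\varphi)=\pm1$. Then the Blanchfield form represents the boundary of $\lambda(L,L')$ in $\Lns$. This class is zero if and only if $\lambda(L,L')\in\Z\one$. In particular, it is zero for concordant links.
\end{theorem}

\subsection{Signatures and $0.5$-solvable cobordism}

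The next two statements answer the questions raised in~\cite[Section 1.6]{CCS26}. Let $\sigma_L$ and $\eta_L$ be the multivariable signature and nullity of~\cite{CF08}.

\begin{corollary}\label{cor:sign}
If $\lambda(L,L')=n\one$, then $\sigma_L(\omega)-\sigma_{L'}(\omega)=n$ for all $\omega\in(S^1\setminus\{1\})^\mu$ with $\eta_L(\omega)=\beta(L)$ and $\eta_{L'}(\omega)=\beta(L')$. Thus the signatures agree on this dense open set if $\lambda(L,L')=0$, or if $\Bl(L,L')=0$ and the linking graph is connected.
\end{corollary}

Write $\Lambda_S$ for the ring obtained from $\Lambda$ by inverting the $t_i-1$, and $\Delta^{\mathrm{tor}}_L$ for the order of the torsion submodule of $H_1(X_L;\Lambda)$.

\begin{theorem}\label{thm:solvable}
If $L$ and $L'$ are $0.5$-solvable cobordant, then $\Bl(L,L')=0$, the Blanchfield forms of $X_L$ and $X_{L'}$ over $\Lambda_S$ are Witt equivalent, and
\[
\Delta_L^{\mathrm{tor}}\,f\overline f\doteq\Delta_{L'}^{\mathrm{tor}}\,g\overline g
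\]
for some $f,g\in\Lambda$ with $f(1,\dots,1)=g(1,\dots,1)=1$.
\end{theorem}

Kim proved the last two conclusions for $1$-solvable cobordism, and suggested that $0.5$-solvable cobordism might be the natural hypothesis~\cite[Theorems B and C and the subsequent remark]{Kim15}.

\subsection{Earlier work}

The five-dimensional argument in Proposition~\ref{prop:closed} adapts Viro's proof that twisted link signatures do not depend on the bounding surfaces~\cite{Vir09}. Related calculations of signature defects and $\rho$-invariants appear in~\cite{CNT20,Tof22,CMP25}, and Friedl and Powell~\cite{FP14} use $3$-tori to compensate for a nonzero bordism class. We take the intersection form of the exterior of a pushed-in C-complex from Conway, Friedl and Toffoli~\cite{CFT18}. The bound in Theorem~\ref{thm:Bl} rests on a limit formula of Cimasoni, Markiewicz and Politarczyk~\cite{CMP25}.

Simian~\cite{Sim26} defines algebraic concordance for families of generalised Seifert matrices with nonzero Alexander polynomial, and proves for every $\mu$ that it follows from smooth concordance. His comparison with the homology surgery invariant uses~\cite{CCS26} and concerns two components.

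\subsection*{Organisation}
Section~\ref{sec:lambda} extends the homology surgery invariant, and Section~\ref{sec:calc} proves Theorem~\ref{thm:main}. Section~\ref{sec:Bl} contains the first half of Theorem~\ref{thm:Bl} and Theorem~\ref{thm:three}. Section~\ref{sec:sign} contains the second half and Corollary~\ref{cor:sign}. Section~\ref{sec:solv} proves Theorem~\ref{thm:solvable}. Appendix~\ref{app} supplies the algebra, including the kernel of $\partial$.

\subsection*{Conventions}
Links are ordered and oriented. Manifolds are compact and oriented, and may be disconnected. Concordances and solvable cobordisms are topological, while the manifolds that we construct are smooth. A space \emph{over $\Z^\mu$} is a space with a class in $H^1(-;\Z^\mu)$. The torsion submodule of a module $H$ is denoted by $TH$.

\section{The homology surgery invariant of an arbitrary $3$-manifold}\label{sec:lambda}

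In this section we define $\lambda(Y,\varphi)$ for every closed $3$-manifold over $\Z^\mu$. The main step is Proposition~\ref{prop:closed}.

\subsection{Witt classes of $4$-manifolds}

For a $4$-manifold $W$ over $\Z^\mu$, let $w(W)\in L^4(Q)$ be the class of the intersection form on $H_2(W;Q)$. Let $w_0(W)$ be the same class for the trivial coefficient system, that is, the image in $L^4(Q)$ of the rational intersection form. Call a space over $\Z^\mu$ \emph{acyclic} if its homology with coefficients in $Q$ vanishes. We use four standard facts.
\begin{enumerate}[(W1)]
\item If $W$ is the boundary of a $5$-manifold over $\Z^\mu$, then $w(W)=0$.
\item The class $w$ is additive under gluing along boundary components.
\item If $W$ is the union of codimension zero submanifolds $W'$ and $C$, with $C$ and $C\cap W'$ acyclic, then $w(W)=w(W')$.
\item The total space of a circle bundle is acyclic if every fibre has nontrivial image in $\Z^\mu$.
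\end{enumerate}
The first two are bordism invariance and Novikov additivity over a field, as in~\cite[Section 2]{CCS26}, and they apply to $w_0$ as well. The third follows from the Mayer--Vietoris sequence. The fourth holds because the fibres are acyclic.

\subsection{Singular fillings}

\begin{definition}
A \emph{singular coefficient system} on a smooth $4$-manifold $Z$ is a pair $(\Sigma,\psi)$ as follows.
\begin{itemize}
\item $\Sigma=\Sigma_1\cup\dots\cup\Sigma_\mu$, where the $\Sigma_i$ are closed cooriented surfaces embedded in the interior of $Z$, pairwise transverse and without triple points. They may be empty or disconnected.
\item $\psi\colon H_1(E)\to\Z^\mu$ is a homomorphism, defined on the exterior $E=Z\setminus\nu(\Sigma)$, that sends every meridian of $\Sigma_i$ to $t_i$.
\end{itemize}
If $\partial Z=Y$ and $\psi$ restricts to $\varphi$ on $Y$, then $(Z,\Sigma,\psi)$ is a \emph{singular filling} of $(Y,\varphi)$.
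\end{definition}

\begin{proposition}\label{prop:closed}
If $Z$ is closed, then $w(E)=w_0(Z)$ for every singular coefficient system.
\end{proposition}

\begin{proof}
The $i$-th coordinate $\psi_i$ of $\psi$ vanishes on the meridians of $\Sigma_j$ for $j\ne i$, so it extends to $Z\setminus\Sigma_i$. It equals $1$ on each fibre of the normal circle bundle of $\Sigma_i$. Hence it is represented by a smooth map $Z\setminus\Sigma_i\to S^1$ which, near $\Sigma_i$, is the angular coordinate of a trivialisation of the normal bundle. The closure of a regular fibre is a cooriented $3$-manifold $G_i\subset Z$ with $\partial G_i=\Sigma_i$, and $\psi_i$ counts intersections with $G_i$.

In $Z\times[0,1]$, let $G_i'$ be $(\Sigma_i\times[0,\frac12])\cup(G_i\times\{\frac12\})$ with its corner smoothed. Counting intersections with $G_i\times[0,\frac12]$ gives a class $\Psi_i\in H^1((Z\times[0,1])\setminus G_i';\Z)$. This class restricts to $\psi_i$ at level $0$ and to zero at level $1$, and it equals $1$ on the meridians of $G_i'$. Move the $G_i'$ into general position by small ambient isotopies supported away from the boundary, carrying the $\Psi_i$ along. They have codimension two in a $5$-manifold, so they now meet pairwise in $1$-manifolds and have no triple points.

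The exterior of $\bigcup_iG'_i$ is a $5$-manifold over $\Z^\mu$ by means of $(\Psi_1,\dots,\Psi_\mu)$. It is a cobordism from a closed manifold $E\cup B$ to $Z$, where $Z$ carries the trivial coefficient system and $B$ is the frontier of the removed neighbourhood. Choose the tubular neighbourhoods so that they meet in $D^2\times D^2$-bundles over the double curves. Then $B=\bigcup_iB_i$, where $B_i$ is a circle bundle whose fibres are meridians of $G_i'$. Both $B_i\cap B_j$ and $B_i\cap E$ are unions of such fibres, and triple intersections of the $B_i$ are empty. By (W4) and the Mayer--Vietoris sequence, $B$ and $B\cap E$ are acyclic. Now (W3) and (W1) give $w(E)=w(E\cup B)=w_0(Z)$.
\end{proof}

\begin{definition}\label{def:lambda}
For a closed $3$-manifold $(Y,\varphi)$ over $\Z^\mu$, choose a singular filling and set
\[
\lambda(Y,\varphi):=w(E)-w_0(Z)\in L^4(Q).
\]
For links, set $\lambda(L,L',\varphi):=\lambda(M_{L,L'},\varphi)$.
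\end{definition}

A \emph{coordinate torus} is a product of three of the circle factors of $\T^\mu=B\Z^\mu$, with either orientation, regarded as a $3$-manifold over $\Z^\mu$.

\begin{proposition}\label{prop:welldef}
Singular fillings exist, and $\lambda(Y,\varphi)$ does not depend on the one chosen. There is a cobordism $W$ over $\Z^\mu$ from $Y$ to a possibly empty disjoint union of coordinate tori, and any such $W$ satisfies
\[
\lambda(Y,\varphi)=w(W)-w_0(W).
\]
In particular, Definition~\ref{def:lambda} agrees with that of~\cite{CCS26} when $(Y,\varphi)$ bounds.
\end{proposition}

\begin{proof}
The smooth bordism group $\Omega_3(\T^\mu)\cong H_3(\T^\mu)$ is generated by coordinate tori, so $W$ exists. Cap off each torus with $\T^2\times D^2$, where $\partial D^2$ is one of its coordinate circles, say the $i$-th, and make the core $\T^2\times\{0\}$ a component of $\Sigma_i$. This gives a singular filling $Z$ with $E\cong W$. The intersection form of $\T^2\times D^2$ is zero, so $w_0(Z)=w_0(W)$ by (W2).

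Two singular fillings $Z$ and $Z'$ glue to a singular coefficient system on $Z\cup_Y-Z'$. Proposition~\ref{prop:closed} and (W2) give $w(E)-w(E')=w_0(Z)-w_0(Z')$, which proves independence. Finally, if $(Y,\varphi)$ bounds a topological manifold, then its class in $H_3(\T^\mu)$ vanishes and $W$ can be chosen without tori.
\end{proof}

\section{Calculation from C-complexes}\label{sec:calc}

We now prove Theorem~\ref{thm:main} by building a singular filling of $M_{L,L'}$ out of two C-complexes.

A C-complex $F=F_1\cup\dots\cup F_\mu$ for $L$ is a union of Seifert surfaces for the components of $L$ that meet pairwise in clasps and have no triple points. Pushing the $F_i$ to different depths in $B^4$ produces properly embedded surfaces $\widetilde F_i$, which meet in one transverse double point for each clasp. Their exterior $V_F$ is a manifold over $\Z^\mu$, the meridian of $\widetilde F_i$ being sent to $t_i$. By~\cite[Theorem 1.3]{CFT18}, the intersection form on $H_2(V_F;\Lambda_S)$ is represented by $H_F$, with no assumption on $F$ or on $\Delta_L$. Therefore
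\begin{equation}\label{eq:CFT}
w(V_F)=[H_F].
\end{equation}

\begin{construction}\label{cons:Z}
Let $L$ and $L'$ have equal linking numbers, and view them in the boundaries of two $4$-balls. Join the balls by $\mu$ copies of $S^1\times D^2\times[0,1]$, attaching the ends of the $i$-th copy to neighbourhoods of $K_i$ and $K_i'$ by the zero framings. The result is
\[
Z=B^4\cup\bigsqcup_{i=1}^\mu\big(S^1\times D^2\times[0,1]\big)\cup-B^4,
\qquad
\partial Z=X_L\cup(\partial X_L\times[0,1])\cup-X_{L'}\cong M_{L,L'}.
\]
It contains the closed surfaces
\[
\Sigma_i=\widetilde F_i\cup(S^1\times\{0\}\times[0,1])\cup-\widetilde F'_i .
\]
Taking a thin neighbourhood of $\Sigma$, its exterior is $E=V_F\cup C\cup-V_{F'}$, where $C$ consists of $\mu$ copies of $S^1\times(\text{annulus})\times[0,1]$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (1) is Proposition~\ref{prop:welldef}. For (2), note that $E$ is homeomorphic to the space obtained from a collar $M_{L,L'}\times[0,1]$ by attaching $V_F$ and $V_{F'}$ along the disjoint subsets $X_L$ and $X_{L'}$ of its inner boundary. Since $\varphi$ is meridional, it agrees on these subsets with the coefficient systems of $V_F$ and $V_{F'}$. By the Mayer--Vietoris sequence in cohomology, some $\psi\in H^1(E;\Z^\mu)$ restricts to all three. Thus $(Z,\Sigma,\psi)$ is a singular filling of $(M_{L,L'},\varphi)$.

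The components of $C$, of $C\cap V_F$ and of $C\cap V_{F'}$ are products with a meridian, so they are acyclic. By (W3) and~\eqref{eq:CFT},
\[
w(E)=w(V_F)-w(V_{F'})=[H_F]-[H_{F'}].
\]
The Mayer--Vietoris sequence for the decomposition of $Z$ shows that the classes $[\Sigma_i]$ form a basis of $H_2(Z)$. We have $\Sigma_i\cdot\Sigma_i=0$ because the framings are zero, and
\[
\Sigma_i\cdot\Sigma_j=\lk(K_i,K_j)-\lk(K'_i,K'_j)=0\qquad(i\ne j).
\]
Hence $w_0(Z)=0$, which proves (2).

The right-hand side of (2) does not involve $\varphi$, so (3) follows. If $L$ and $L'$ are topologically concordant, then $\lambda(L,L',\varphi)=0$ for some $\varphi$ by~\cite[Theorem 1.1 (2)]{CCS26}. Hence $[H_F]=[H_{F'}]$ for all $F$ and $F'$, which is (4).
\end{proof}

\begin{remark}
For $\mu\le2$ and a nice C-complex, the matrix called $H_F$ in~\cite[Section 5.3]{CCS26} is obtained from~\eqref{eq:H} by congruence over $Q$ with the diagonal matrix $\prod_i(1-t_i)^{-1}D'$, where $D'$ is defined there. Our formula therefore contains theirs.
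\end{remark}

\section{The Blanchfield invariant as a boundary}\label{sec:Bl}

This section proves Theorem~\ref{thm:Bl} (1) and (2), and Theorem~\ref{thm:three}. To avoid any need for free resolutions over $\Lambda$, we work at one prime at a time, with the groups $\mathcal W_\p$ and maps $\partial_\p$ of Appendix~\ref{app}.

\subsection{The general case}

Let $W$ be a $4$-manifold over $\Z^\mu$, and let $R$ be $\Lambda$ or its localisation at a height one prime $\p=\overline\p$. Consider the exact sequence
\[
H_2(W;R)\xrightarrow{j}H_2(W,\partial W;R)\xrightarrow{\delta}H_1(\partial W;R)\xrightarrow{\iota}H_1(W;R).
\]
The Blanchfield form on $TH_1(\partial W;R)$ is given by $\Bl(a,b)=\frac1r\,z\cdot b\in Q/R$, where $z$ is a $2$-chain with $\partial z=ra$ and $r\neq0$. If $\delta x$ and $\delta y$ are torsion and $rx=j(u)$ with $r\neq0$, then
\begin{equation}\label{eq:link}
\Bl(\delta x,\delta y)=-\tfrac1r\,u\cdot y\in Q/R .
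\end{equation}
Indeed, $u$ is represented by a cycle $rx-z$ with $z$ a chain in $\partial W$. Choose transverse representatives of $x$ and $y$ with disjoint boundaries, and push $z$ into the interior. Then $u\cdot y=r(x\cdot y)-z\cdot\partial y$ with $x\cdot y\in R$. Signs are normalised as in~\eqref{eq:boundary}.

The next lemma follows a classical argument over $\Z$, compare~\cite{AHV76}.

\begin{lemma}\label{lem:boundary}
For $R=\Lambda_\p$, the Blanchfield form on $TH_1(\partial W;R)$ represents $\partial_\p w(W)\in\mathcal W_\p$.
\end{lemma}

\begin{proof}
Let $V$ be the image of $H_2(W;Q)$ in $H_2(W,\partial W;Q)$, with its nonsingular intersection form, and let $A\subset V$ be the image of $H_2(W;R)$. Set
\[
D_0=TH_2(W,\partial W;R)\ \subset\ D=\delta^{-1}\big(TH_1(\partial W;R)\big).
\]
Then $D$ is the preimage of $V$. Since $R$ is a principal ideal domain, duality identifies $H_2(W,\partial W;R)/D_0$ with the dual of $H_2(W;R)$. Hence $D/D_0$ is the dual lattice $A^\#$.

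Duality also gives a nonsingular linking pairing $D_0\times TH_1(W;R)\to Q/R$, whose value on $(x,\iota a)$ is $\pm\Bl(\delta x,a)$. It follows that
\[
\delta(D_0)^\perp=\ker\iota\cap TH_1(\partial W;R)=\delta(D).
\]
So $\delta(D_0)$ is isotropic, and the Blanchfield form is Witt equivalent to the induced form on
\[
\delta(D)/\delta(D_0)\cong D/(D_0+\operatorname{im}j)\cong A^\#/A .
\]
By~\eqref{eq:link}, this is the form that defines $\partial_\p w(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bl} (1) and (2)]
Write $M=M_{L,L'}$, and let $W$ be a cobordism from $(M,\varphi)$ to a union of coordinate tori. Fix a height one prime $\p=\overline\p$. At most one of the elements $t_i-1$ lies in $\p$, so a coordinate torus has trivial homology with coefficients in $\Lambda_\p$. Pseudonull modules also vanish after localising at $\p$. Lemma~\ref{lem:boundary} therefore shows that $\Bl(L,L',\varphi)$ localises to $\partial_\p w(W)$.

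Since the linking numbers agree, the Mayer--Vietoris sequence gives $H_1(M;\Z)\cong\Z^{2\mu-1}$. Thus $H_1(\partial W;\Z)$ is free. Applying Lemma~\ref{lem:boundary} to the trivial coefficient system gives $\partial_\p w_0(W)=0$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:two}
\Bl(L,L',\varphi)=\partial w(W)\qquad\text{and}\qquad\partial w_0(W)=0 .
\end{equation}
Together with Proposition~\ref{prop:welldef} and Theorem~\ref{thm:main}, this proves (1). Item (2) now follows from Lemma~\ref{lem:local} and Theorem~\ref{thm:kernel}.
\end{proof}

\subsection{Three components and degree one}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
As $\deg(\varphi)=\pm1$, there is a cobordism $W$ over $\Z^3$ from $M=M_{L,L'}$ to a single coordinate torus $\T^3$. After interior surgeries, $W$ is connected and $\pi_1(W)\to\Z^3$ is an isomorphism. The pairs $(W,M)$ and $(W,\T^3)$ are then $1$-connected. By duality, the homology and cohomology of $(W,\T^3)$ with coefficients in any $\Lambda$-module are concentrated in degree two. Hence $C_*(W,\T^3;\Lambda)$ is chain equivalent to a finitely generated projective module $P$ in degree two, and $P$ is free by~\cite[Chapter V, Corollary 4.12]{Lam06}.

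The homology and cohomology of $\T^3$ with coefficients in $\Lambda$ vanish in degrees one and two. So $H_2(W;\Lambda)\cong P$, the module $H_2(W,\partial W;\Lambda)\cong H^2(W;\Lambda)$ is the dual of $P$, and $H_1(\partial W;\Lambda)=H_1(M;\Lambda)$. Since $H_1(W;\Lambda)=0$, the transpose of a matrix $H$ for the intersection form on $P$ presents $H_1(M;\Lambda)$. This module is torsion because $\Delta_L,\Delta_{L'}\neq0$, so $\det H\ne0$. By~\eqref{eq:link}, its Blanchfield form is~\eqref{eq:boundary}. In particular the form is already nondegenerate, and there is no pseudonull submodule to divide out.

Now $[H]=\lambda(L,L')+w_0(W)$, and $w_0(W)\in\Z\one$ by~\eqref{eq:two} and Theorem~\ref{thm:kernel}. The boundary of $\one$ is zero, so the Blanchfield form represents the boundary of $\lambda(L,L')$ in $\Lns$. This class vanishes if $\lambda(L,L')\in\Z\one$. For the converse, map it to $\Lnd$ and apply Theorem~\ref{thm:kernel}.
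\end{proof}

\section{Signatures and the linking graph}\label{sec:sign}

Here we identify the integer $n$ of Theorem~\ref{thm:Bl} as a difference of signatures, bound it, and realise all of its values.

For a connected C-complex $F$, the integers $\sigma_L(\omega)$ and $\eta_L(\omega)$ are the signature and nullity of $H_F(\omega)$. Moreover $\eta_L(\omega)=\dim H_1(X_L;\C^\omega)$, see~\cite{CF08,CNT20}. Call $\omega\in(S^1)^\mu$ \emph{generic} if its coordinates are algebraically independent over $\Q$. Generic points are dense. Evaluation at such a point embeds $Q$ in $\C$ as a field with involution, so $\eta_L(\omega)=\beta(L)$. It also gives a signature homomorphism $L^4(Q)\to\Z$, which takes $[H_F]$ to $\sigma_L(\omega)$ and $\one$ to $1$.

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
For generic $\omega$, apply this homomorphism to Theorem~\ref{thm:main} (2). At any $\omega$ as in the statement, $H_F(\omega)$ and $H_{F'}(\omega)$ attain their maximal ranks. Their signatures are therefore constant near $\omega$, and we may replace $\omega$ by a generic point. The last assertion also uses Theorem~\ref{thm:Bl} (3), which is proved next from the generic case.
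\end{proof}

\subsection{The upper bound}

We need the following result~\cite[Theorem 1.8]{CMP25}. Let $L=K_1\cup J$ have $\mu\ge2$ components and let $\omega'=(\omega_2,\dots,\omega_\mu)\in(S^1\setminus\{1\})^{\mu-1}$. Then
\begin{equation}\label{eq:CMP}
\Big|\lim_{\omega_1\to1^+}\sigma_L(\omega_1,\omega')-\sigma_J(\omega')-\rho\Big|\le\eta_J(\omega')+\tau-\beta(L).
\end{equation}
Here $\rho$ depends only on $\omega'$ and the numbers $\lk(K_1,K_j)$, while $\tau=1$ if $\prod_{j\geq2}\omega_j^{\lk(K_1,K_j)}=1$ and $\tau=0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:Bl} (3)]
It suffices to show that any two links with equal linking numbers admit a generic $\omega$ with
\begin{equation}\label{eq:bound}
|\sigma_L(\omega)-\sigma_{L'}(\omega)|+\beta(L)+\beta(L')\le2(c-1).
\end{equation}
We use induction on $\mu$. For knots, $\beta=0$ and the signature vanishes near $1$.

For $\mu\ge2$, choose a vertex of the linking graph that is isolated or is a leaf of a spanning forest, and renumber so that it is the first. Write $L=K_1\cup J$ and $L'=K'_1\cup J'$, and let $\omega'$ be a generic point satisfying~\eqref{eq:bound} for $J$ and $J'$. As $\omega'$ is generic, $\tau=1$ exactly when the chosen vertex is isolated. The linking graph of $J$ thus has $c-\tau$ components.

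Choose $\omega_1$ such that $\omega=(\omega_1,\omega')$ is generic and $\sigma_L(\omega),\sigma_{L'}(\omega)$ equal their limits in~\eqref{eq:CMP}. The term $\rho$ is the same for both links, so
\[
|\sigma_L(\omega)-\sigma_{L'}(\omega)|+\beta(L)+\beta(L')
\le|\sigma_J(\omega')-\sigma_{J'}(\omega')|+\beta(J)+\beta(J')+2\tau .
\]
By induction, the right-hand side is at most $2(c-\tau-1)+2\tau=2(c-1)$.
\end{proof}

\subsection{Realisation}

The twist link $L(k)$ bounds a C-complex made of two discs with two clasps of opposite signs, one disc being a band with $k$ full twists between the clasps. It is the unlink for $k=0$ and a Whitehead link for $k=\pm1$. Its linking number is zero, all of its generalised Seifert matrices equal $(k)$, and $\Delta_{L(k)}\doteq k(t_1-1)(t_2-1)$; see~\cite[Section 2.2]{CMP25}.

\begin{proof}[Proof of Theorem~\ref{thm:Bl} (4)]
Choose links $J_1,\dots,J_c$ that realise the prescribed linking numbers on the components of the graph, and choose a C-complex for each. Let $k_1,\dots,k_{c-1}\in\{-1,0,1\}$. For $1\le a<c$, take the connected sum of one component of $L(k_a)$ with a fixed component of $J_a$, and of the other with a fixed component of $J_{a+1}$. The resulting link $L$ has the prescribed linking numbers.

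The boundary connected sum $F$ of the C-complexes is a C-complex for $L$. Cycles in different summands are separated by spheres, so $H_F$ is block diagonal. The blocks of the $J_a$ do not depend on the $k_a$. The block of $L(k_a)$ is $k_a\prod_{i=1}^\mu(1-t_i)(1-t_i^{-1})$, which has Witt class $k_a\one$. If $L'$ is built in the same way from $k'_1,\dots,k'_{c-1}$, then Theorem~\ref{thm:main} gives
\[
\lambda(L,L')=\sum_{a=1}^{c-1}(k_a-k_a')\one .
\]
Every integer of absolute value at most $2(c-1)$ is such a sum.

Finally, $L'$ is obtained from $L$ by $\pm1$-surgeries on unknots encircling the twisted bands. These curves are nullhomologous in $X_L$, so the trace of the surgeries is a filling of $M_{L,L'}$ over $\Z^\mu$.
\end{proof}

Corollary~\ref{cor:equiv} follows at once from Theorems~\ref{thm:main} and~\ref{thm:Bl}.

\section{Solvable cobordism}\label{sec:solv}

This section proves Theorem~\ref{thm:solvable}. A $0.5$-solvable cobordism~\cite{Cha14} between $L$ and $L'$ provides the following data, which is all that we use:
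\begin{itemize}
\item a connected $4$-manifold $W$ with $\partial W=M_{L,L'}$, such that the inclusions of $X_L$ and $X_{L'}$ induce isomorphisms on $H_1(-;\Z)$ and $H_2(W,X_L;\Z)$ has rank $2r$;
\item classes $l_1,\dots,l_r\in H_2(W;\Lambda)$ on whose span the equivariant intersection form vanishes;
\item classes $d_1,\dots,d_r\in H_2(W;\Z)$ whose ordinary intersection numbers with the images of the $l_i$ are $l_i\cdot d_j=\delta_{ij}$.
\end{itemize}
Let $\mathcal U=\{f\in\Lambda\mid f(1,\dots,1)=\pm1\}$ and $\Gamma=\mathcal U^{-1}\Lambda$. The first assertion below is observed in~\cite[Section 1.6]{CCS26}, following~\cite{CNT20}; it comes out of the proof of the second.

\begin{lemma}\label{lem:solv}
If $L$ and $L'$ are $0.5$-solvable cobordant, then $\lambda(L,L')=0$ and $H_1(X_L;\Gamma)\cong H_1(X_{L'};\Gamma)$.
\end{lemma}

\begin{proof}
The kernel of the augmentation $\Gamma\to\Z$ lies in the Jacobson radical. Hence a finite complex of finitely generated free $\Gamma$-modules is contractible if it becomes so over $\Z$. By duality, $H_*(W,X_L;\Z)$ and $H_*(W,X_{L'};\Z)$ are free of rank $2r$ and concentrated in degree two. It follows that $C_*(W,X_L;\Gamma)$ is chain equivalent to a free module $P$ of rank $2r$ in degree two.

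Cocycles in $C^2(W,\partial W;\Gamma)$ dual to the $l_i$ define a chain map $\theta$ from $C_*(W;\Gamma)$ to the module $\Gamma^r$, placed in degree two. It vanishes on the chains of $\partial W$ and on cycles representing the $l_i$. We obtain a complex
\begin{equation}\label{eq:ses}
0\to\Gamma^r\xrightarrow{(l_1,\dots,l_r)}P\xrightarrow{\theta}\Gamma^r\to0 .
\end{equation}
Over $\Z$, the classes $d_j$ show that the first map is split injective and the second is surjective, so the complex is exact by a rank count. Hence~\eqref{eq:ses} is split exact.

Tensor~\eqref{eq:ses} with $Q$ or with $\Q$. In either case, a class in $H_2(W)$ that is orthogonal to all the $l_i$ lies in their span modulo the image of $H_2(X_L)$, and this image is contained in the radical. Thus $w(W)=w_0(W)=0$ and $\lambda(L,L')=0$.

The subcomplex $C=\ker\theta$ of $C_*(W;\Gamma)$ contains $C_*(X_L;\Gamma)$. By~\eqref{eq:ses}, the homology of $C/C_*(X_L;\Gamma)$ is concentrated in degree two and generated by the $l_i$. These are represented by cycles of $C$, so the connecting homomorphism vanishes and $H_1(X_L;\Gamma)\cong H_1(C)$. The same argument, with the same $C$, applies to $X_{L'}$.
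\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
By Lemma~\ref{lem:solv} and Theorem~\ref{thm:Bl}, the Blanchfield form of $M_{L,L'}$ is metabolic. The tori $\partial X_L$ have trivial homology over $\Lambda_S$. Over that ring, the Mayer--Vietoris sequence therefore identifies the form with the orthogonal sum of the forms of $X_L$ and $-X_{L'}$. A metaboliser localises to a metaboliser, which gives the Witt equivalence.

For an irreducible $p\in\Lambda$, let $m(p)$ and $m'(p)$ be its multiplicities in $\Delta_L^{\mathrm{tor}}$ and $\Delta_{L'}^{\mathrm{tor}}$. They are the lengths of the torsion modules localised at $(p)$. If $p\notin\mathcal U$, then no multiple of $p$ lies in $\mathcal U$, so $\Lambda_{(p)}$ is a localisation of $\Gamma$. Lemma~\ref{lem:solv} then gives $m(p)=m'(p)$.

If $p\in\mathcal U$, then $\Lambda_{(p)}$ is a localisation of $\Lambda_S$. Nondegeneracy of the two Blanchfield forms gives $m(p)=m(\overline p)$ and $m'(p)=m'(\overline p)$. If moreover $p\doteq\overline p$, the metaboliser shows that $m(p)+m'(p)$ is even. Up to units, $\Delta_L^{\mathrm{tor}}/\Delta_{L'}^{\mathrm{tor}}$ is therefore a product of integer powers of norms $p\overline p$ with $p\in\mathcal U$, as required.
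\end{proof}

\begin{remark}
As expected in~\cite[Section 1.6]{CCS26}, the vanishing of $\lambda$ does not imply $0.5$-solvable cobordism. We have $\lambda(L(1),L(4))=\one-\langle4\rangle=0$, but the Alexander polynomials of these twist links violate Theorem~\ref{thm:solvable} at the prime $2$.
\end{remark}

\appendix

\section{Witt groups of linking forms}\label{app}

This appendix shows that $\Lnd$ is detected at height one primes, and computes the kernel of $\partial$.

\subsection{Localisation}

Let $R$ be $\Lambda$ or a localisation of $\Lambda$ preserved by the involution. A \emph{linking form} over $R$ is a nondegenerate hermitian form $b\colon T\times T\to Q/R$ on a finitely generated torsion module. It is \emph{metabolic} if some submodule $P$ satisfies $P=P^\perp$. Linking forms modulo metabolic ones form a group, which is $\Lnd$ for $R=\Lambda$.

If $\p=\overline\p$ is a prime of height one, then $\Lambda_\p$ is a discrete valuation ring, and we call the group $\mathcal W_\p$. In this case all modules have finite length, and the following facts are standard. If $N\subset N^\perp$, then $N^\perp/N$ has the same class as $T$. A form whose class is zero is metabolic. Finally, if $V$ is a nonsingular hermitian space over $Q$ and $A\subset V$ is a $\Lambda_\p$-lattice contained in its dual $A^\#$, then the negative of the form on $V$ induces a linking form on $A^\#/A$. Its class depends only on $[V]$, and this defines a homomorphism $\partial_\p\colon L^4(Q)\to\mathcal W_\p$.

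\begin{lemma}\label{lem:local}
For a linking form $(T,b)$ over $\Lambda$, the following are equivalent: it is metabolic; its class in $\Lnd$ is zero; the class of $T_\p$ in $\mathcal W_\p$ is zero for every height one prime $\p=\overline\p$.
\end{lemma}

\begin{proof}
Localisation preserves nondegeneracy and metabolisers, so we need only deduce the first condition from the third. For each height one prime $\q$, the form pairs $T_\q$ nondegenerately with $T_{\overline\q}$, and only finitely many $T_\q$ are nonzero. If $\q=\overline\q$, choose a metaboliser $P(\q)\subset T_\q$. From each pair $\q\ne\overline\q$ select one member $\q$, and set $P(\q)=T_\q$ and $P(\overline\q)=0$. In all cases $P(\q)$ is the annihilator of $P(\overline\q)$.

Let $P$ be the kernel of $T\to\bigoplus_\q T_\q/P(\q)$. Localising at $\q$ kills all other summands, so $P_\q=P(\q)$. Since $\Lambda$ is factorial, an element of $Q/\Lambda$ is zero if it is zero in every $Q/\Lambda_\q$. Hence $x\in P^\perp$ if and only if, for every $\q$, the image of $x$ in $T_\q$ annihilates $P(\overline\q)$. This says that $x\in P$.
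\end{proof}

The form~\eqref{eq:boundary} localises to a representative of $\partial_\p[H]$. By the lemma, $\partial$ is therefore well defined, and its kernel is the intersection of the kernels of the $\partial_\p$.

\subsection{The kernel of the boundary map}

The next lemma also follows from the splitting theorem for Laurent extensions~\cite{Ran73}. We include a direct proof, along the lines of Harder's theorem on forms over polynomial rings.

\begin{lemma}\label{lem:constant}
Let $K$ be a field with involution, extended to $K(t)$ by $\overline t=t^{-1}$. Every hermitian matrix $H\in\GL_m(K[t^{\pm1}])$ is Witt equivalent over $K(t)$ to a hermitian matrix over $K$.
\end{lemma}

\begin{proof}
By Birkhoff factorisation~\cite{HM82}, we can write $H=P\operatorname{diag}(t^{n_1},\dots,t^{n_m})P'$ with $P\in\GL_m(K[t])$ and $P'\in\GL_m(K[t^{-1}])$, and the $n_i$ are unique up to order. The conjugate transpose is another such factorisation of $H$, with exponents $-n_i$. So there are as many positive as negative exponents.

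Replace $H$ by the congruent matrix $P^{-1}H(\overline{P}^{-1})^T$. Its $(i,j)$-entry involves only powers $t^k$ with $k\le n_i$ and, by hermitian symmetry, with $k\ge-n_j$. Let $N$ and $N_0$ be spanned by the basis vectors with $n_i<0$ and $n_i=0$ respectively. Then $N$ is isotropic and orthogonal to $N_0$, so $N^\perp=N\oplus N_0$ by counting dimensions. The form on $N^\perp/N\cong N_0$ has entries in $K$.
\end{proof}

\begin{theorem}\label{thm:kernel}
The kernel of $\partial\colon L^4(Q)\to\Lnd$ is the infinite cyclic group $\Z\one$.
\end{theorem}

\begin{proof}
Clearly $\partial\one=0$, and $\one$ has infinite order because it has signature one at a generic point. We show by induction on $\mu\ge0$ that a class $\alpha$ killed by all the $\partial_\p$ lies in $\Z\one$. For $\mu=0$ this is the classical computation of the Witt group of $\Q$, see~\cite[Chapter IV, Section 2]{MH73}. For $\mu\ge1$, write $\Lambda=\Lambda'[t^{\pm1}]$ with $t=t_\mu$, and let $K$ be the field of fractions of $\Lambda'$.

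The principal ideal domain $K[t^{\pm1}]$ is a localisation of $\Lambda$. In a space representing $\alpha$, choose a $K[t^{\pm1}]$-lattice $A$ that is maximal subject to $A\subset A^\#$. Then $A^\#/A$ has no nonzero isotropic submodule. Its primary part at a prime $\p\ne\overline\p$ is isotropic, and its primary part at $\p=\overline\p$ is metabolic because $\partial_\p\alpha=0$. Hence $A=A^\#$. By Lemma~\ref{lem:constant}, $\alpha$ is the image of a class $\alpha'\in L^4(K)$.

It remains to show that $\partial_\q\alpha'=0$ for every height one prime $\q=\overline\q$ of $\Lambda'$, since induction then gives $\alpha'\in\Z\one$. Using a maximal lattice, represent $\partial_\q\alpha'$ by a form on a module $T$ with no nonzero isotropic submodule. If $\q^eT=0$ with $e\ge2$, then $\q^{e-1}T$ is isotropic and thus zero. So $T$ is a vector space over the residue field $k$ of $\q$.

The prime $\p=\q\Lambda$ has residue field $k(t)$, and $\partial_\p\alpha$ is represented by the extended form on $T\otimes_kk(t)$. This class is zero, so there is an isotropic subspace of half the dimension. Its intersection with $T\otimes_kk[t^{\pm1}]$ is an isotropic direct summand of half the rank. Evaluation at $t=1$ commutes with the involution and turns this summand into an isotropic subspace of $T$ of half the dimension. Therefore $T=0$.
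\end{proof}

\end{document}
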